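# Non-analytic entanglement from nonlocal multi-trace sources in conformal field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the entanglement of a ball in CFT states prepared with nonlocal multi-trace sources. Perturbation theory in such a source is known to diverge at order $k$ once the source spans a modular angle $a>2\pi/k$. We determine what replaces the divergent terms. For mixed states linear in a pointlike multi-trace source, in any dimension and at any $N$, the regular expansion is followed by a term $[\lambda\log^{2\Delta-1}(1/\lambda)]^{2\pi/a}$, whose coefficient we compute. For a double-trace source this coefficient is the same in every CFT. This establishes the non-analyticity proposed by Haehl et al. and proves a recent scaling conjecture of Lashkari et al. At large $N$ we also solve the exponentiated problem. The order $N^0$ relative entropy is a single integral of a finite determinant, and it is non-analytic for pure states too.

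## 1 Introduction

In holographic theories, entanglement entropy is an area at order $N^2$ [2] and receives a contribution from bulk entanglement at order $N^0$ [3]. Single-trace Euclidean sources prepare coherent bulk states and probe the first term [4]. To probe the second, Haehl, Mintun, Pollack, Speranza and Van Raamsdonk [1] introduced nonlocal multi-trace sources. They showed that the order $N^2$ entropies of these states are those of an effective single-trace source.

At order $N^0$, where the new states differ from coherent ones, they met an obstruction. If a double-trace source couples points separated by modular angle $a$, the $k$-th order relative entropy diverges as $a\to2\pi/k$. Sárosi and Ugajin [5] had found the same thresholds for mixtures of the vacuum and a primary state. On the basis of an oscillator model, [1] proposed that the divergences signal non-analytic dependence on the source.

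Later work expanded the modular Hamiltonian to all orders in single-trace sources [6] and treated double-trace sources at second order [7]. The closest result is that of Lashkari, Mohanty, Shi, Song and Wang [8]. They solved a mixture of two states of the compact boson by mapping it to free fermions. When the interval covers a fraction $x>1/2$ of the circle, they found that the relative entropy vanishes with exponent $1/x$ in the mixing weight. They explained this by a heavy-tailed likelihood ratio, and conjectured the same exponent for the vacuum mixed with any primary in a general two-dimensional CFT.

### 1.1 Summary of results

**The non-analytic term in every CFT.** Let $\Delta$ be the dimension of the sourced operator closest to the ball in modular angle. Set
$$
p=\frac{2\pi}{a},\qquad \nu=(2\Delta-1)p,\qquad \kappa=\frac1{2\Gamma(2\Delta)\sin(a/2)},\qquad L=\log\frac1\lambda ,
$$
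and define
$$
\mathcal N(\lambda)=b_p\left[\kappa\lambda\Big(\frac La\Big)^{2\Delta-1}\right]^{p},\qquad
b_p=\begin{cases}-\pi/\sin\pi p, & p\notin\mathbb Z,\\ (-1)^pL/(\nu+1), & p\in\mathbb Z,\ \nu\ne-1,\\ (-1)^pL\log L,& p\in\mathbb Z,\ \nu=-1.\end{cases}\tag{1.1}
$$
For states linear in the source, the leading non-analytic term of the relative entropy is $Q\,\mathcal N(\lambda)$ (Theorem 1). Here $Q=1$ for a double-trace source. For higher-trace sources, $Q$ is fixed by a sandwiched Rényi divergence of order $p$.

**Mixtures of the vacuum and a primary.** A special case proves the conjecture of [8] and gives the full leading term, equation (4.8). It holds in every dimension and also gives the first non-analytic term for small regions.

**Order $N^0$ entanglement to all orders in the source.** In the large $N$ limit we evaluate the relative entropy exactly for exponentiated double-trace sources on any finite set of points (Theorem 2). We then extract its non-analytic term for both mixed and pure states (Theorem 3).

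### 1.2 Outline

Section 2 defines the states and lists our assumptions. Section 3 reduces the relative entropy to the spectrum of one positive operator, and section 4 obtains the tail of that spectrum from the OPE. Section 5 treats exponentiated sources at large $N$ by an independent method. Section 6 discusses what remains open.

## 2 Path integral states

### 2.1 General setup

We use the conformal frame $S^1\times\mathbb H^{d-1}$ adapted to a ball $A$ [9]. The modular angle $\theta\in(0,2\pi)$ is measured from $A$. The complement lies at $\theta=\pi$, and the ket is prepared in $0<\theta<\pi$. We write $\rho$ for the vacuum density matrix of $A$.

Let $\mathcal O$ be a component of a bosonic primary of dimension $\Delta>0$. It may carry spin and need not be Hermitian. Along one orbit of the modular flow, it transforms as an $sl(2)$ primary of weight $\Delta$. We normalize it so that its two-point function with $\mathcal O^\dagger$ on that orbit is
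$$
G(\theta)=\Big(2\sin\frac\theta2\Big)^{-2\Delta}=\int d\omega\,\sigma(\omega)e^{-\theta\omega},\qquad
\sigma(\omega)=\frac{e^{\pi\omega}|\Gamma(\Delta+i\omega)|^2}{2\pi\Gamma(2\Delta)} .\tag{2.1}
$$
Note that $\sigma(\omega)\sim\omega^{2\Delta-1}/\Gamma(2\Delta)$ as $\omega\to+\infty$.

Consider the vector
$$
|\Phi\rangle=\mathcal O(x_1)\,\mathcal O_2(x_2)\cdots\mathcal O_n(x_n)|0\rangle,\qquad \pi-\frac a2=\theta_1<\theta_2<\dots<\theta_n<\pi ,
$$
where $0<a<2\pi$, and where $\mathcal O_2,\dots,\mathcal O_n$ are arbitrary local operators at arbitrary spatial positions. Let $\delta\rho$ be the reduction of $|\Phi\rangle\langle\Phi|$ to $A$. This is the insertion of a $2n$-trace source of modular width $a$. The corresponding normalized state is
$$
\rho_\lambda=\rho+\lambda\big(\delta\rho-\|\Phi\|^2\rho\big),\qquad 0\le\lambda<\|\Phi\|^{-2}.\tag{2.2}
$$
For $n=1$, this is the state whose divergences are computed in §6 of [1].

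We call a polynomial in $\lambda$ *regular* if it contains only powers $2\le k<p$, together with $k=p$ when $p$ is an integer and $\nu<-1$.

**Theorem 1.** *In a unitary CFT satisfying the standard assumptions of §2.2, both relative entropies below are finite, and as $\lambda\to0^+$,*
$$
\boxed{\begin{aligned}
S(\rho_\lambda\|\rho)&=\text{regular}+\big(Q+o(1)\big)\,\mathcal N(\lambda),\\
S(\rho\|\rho_\lambda)&=\text{regular}+(p-1)\big(Q+o(1)\big)\,\mathcal N(\lambda).
\end{aligned}}\tag{2.3}
$$
*Here $Q=1$ for $n=1$. In general*
$$
Q=\operatorname{tr}\Big(\rho^{\frac{1-p}{2p}}\,\delta\rho'\,\rho^{\frac{1-p}{2p}}\Big)^p<\infty,
$$
*where $\delta\rho'$ is defined like $\delta\rho$ but with $\mathcal O(x_1)$ omitted.*

The modular energy is linear in $\lambda$. The entanglement entropy $\Delta S_A=\Delta\langle K\rangle-S(\rho_\lambda\|\rho)$ therefore has the non-analytic term $-Q\,\mathcal N(\lambda)$.

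### 2.2 Assumptions

The algebra of a ball is of type III. Density matrices, their powers and $\operatorname{tr}$ are understood in Haagerup's spaces $L^q$ [10]. These obey the usual rules of Schatten classes, including Hölder's inequality. We use two standard properties of a Euclidean CFT.

**(A1) Cutting and gluing.** The path integral over a wedge of opening $2\pi/q$, with insertions in its interior, is the element $\rho^{u_0}\mathcal O_1\rho^{u_1}\cdots\mathcal O_m\rho^{u_m}$ of $L^q$, where $u_i>0$ and $\sum u_i=1/q$. It is analytic in the $u_i$, and traces of products of total angle $2\pi$ are Euclidean correlators.

For even $q$, the $q$-th power of the norm of this element is itself a correlator, as in the treatment of sandwiched Rényi divergences in [11]. Hölder's inequality then gives finiteness for the other $q$.

**(A2) The OPE.** The identity is the only operator of dimension zero. The spectrum is discrete, with $\sum_je^{-\beta\Delta_j}<\infty$ for all $\beta>0$. The OPE converges in radial quantization [12], and it converges absolutely when applied at once to several sufficiently close pairs.

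By (A1),
$$
\delta\rho=\Phi\Phi^\dagger,\qquad \Phi=\rho^{\frac{p-1}{2p}}\,\mathcal O\,X,\qquad X\in L^{2p},\qquad \operatorname{tr}|X|^{2p}=Q .\tag{2.4}
$$
Here $X$ is the wedge between $\theta_1$ and $\pi$, and $X=\rho^{1/2p}$ when $n=1$. Since no other operator sits at $\theta_1$, we can write
$$
X=\rho^{v}X',\qquad X'\in L^{m},\qquad \frac1m=\frac1{2p}-v>0\tag{2.5}
$$
for some $v>0$.

### 2.3 An auxiliary trace

Haagerup's spaces consist of operators affiliated with the crossed product, which has a trace $\operatorname{Tr}$. For ordinary matrices the construction is elementary: adjoin a variable $t>0$, replace $Y\in L^q$ by $t^{-1/q}Y$, and set $\operatorname{Tr}=\int_0^\infty dt\operatorname{tr}$.

Define the counting function $n(\gamma;Y)=\operatorname{Tr}\mathbf 1(|Y|>\gamma)$, and write $\rho=e^{2\pi E}$. Then
$$
n(\gamma;Y)=\gamma^{-q}\operatorname{tr}|Y|^q\quad(Y\in L^q),\qquad \operatorname{Tr}\mathbf 1(E>R)=e^{-2\pi R}.\tag{2.6}
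$$
For Hermitian $Y\in L^1$ we also have $\operatorname{Tr}\mathbf 1(Y>\gamma)=\gamma^{-1}\operatorname{tr}Y_+$.

The usual singular value inequalities hold [13]:
$$
n(\gamma+\gamma';Y+Y')\le n(\gamma;Y)+n(\gamma';Y'),\qquad n(\gamma\gamma';YY')\le n(\gamma;Y)+n(\gamma';Y').\tag{2.7}
$$
In addition, $n(\gamma;Y)=n(\gamma;Y^\dagger)$, and $n(\gamma;YPY')\le\operatorname{Tr}P$ for a projection $P$.

Finally, let $\|Y\|_{q,\infty}=\sup_\gamma\gamma\,n(\gamma;Y)^{1/q}$. This is equivalent to a norm for $q>1$, obeys Hölder's inequality up to a constant, and equals $\|Y\|_q$ on $L^q$.

## 3 Relative entropy from a single positive operator

### 3.1 An exact formula

We start from Frenkel's formula in the form of Hirche and Tomamichel [14], which holds for general von Neumann algebras [15]. For positive $\psi,\chi\in L^1$,
$$
S(\psi\|\chi)=\operatorname{tr}(\psi-\chi)+\int_1^\infty d\gamma\left[\frac{\operatorname{tr}(\psi-\gamma\chi)_+}{\gamma}+\frac{\operatorname{tr}(\chi-\gamma\psi)_+}{\gamma^2}\right].\tag{3.1}
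$$
Apply this to $\rho$ and $\rho+\mu\,\delta\rho$, in both orders. Since $\delta\rho\ge0$, only one term of the integrand survives. With $H(\gamma)=\operatorname{tr}(\delta\rho-\gamma\rho)_+$, we get
$$
\begin{aligned}
S(\rho+\mu\delta\rho\|\rho)&=\mu\|\Phi\|^2+\mu^2\int_0^\infty\frac{H(\gamma)\,d\gamma}{1+\mu\gamma},\\
S(\rho\|\rho+\mu\delta\rho)&=-\mu\|\Phi\|^2+\mu^2\int_0^\infty\frac{H(\gamma)\,d\gamma}{(1+\mu\gamma)^2}.
\end{aligned}\tag{3.2}
$$

Now define, in the crossed product,
$$
W=(1+\rho)^{-1/2}\,\delta\rho\,(1+\rho)^{-1/2}.
$$
The operators $W-\gamma$ and $\delta\rho-\gamma\rho-\gamma$ are congruent. By the min-max principle, their positive spectral projections have equal trace. Hence
$$
n(\gamma;W)=H(\gamma)/\gamma .\tag{3.3}
$$
This is the Birman–Schwinger principle. Related resolvent formulas for matrices appear in [16].

We have $\rho_\lambda=c\,(\rho+\mu\delta\rho)$ with $c=1-\lambda\|\Phi\|^2$ and $\mu=\lambda/c$. Introduce
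$$
\varphi(y)=y-\log(1+y),\qquad \tilde\varphi(y)=y\varphi'(y)-\varphi(y).
$$
Then (3.2) and (3.3) give
$$
\boxed{\begin{aligned}
S(\rho_\lambda\|\rho)&=c\operatorname{Tr}\varphi(\mu W)+\lambda\|\Phi\|^2+\log c,\\
S(\rho\|\rho_\lambda)&=\operatorname{Tr}\tilde\varphi(\mu W)-\mu\|\Phi\|^2-\log c .
\end{aligned}}\tag{3.4}
$$
The naive perturbative coefficients are thus the moments $\operatorname{Tr}W^k$. Small eigenvalues cause no divergence for $k\ge2$, because $n(\gamma;W)\le\|\Phi\|^2/\gamma$. Everything depends on the large eigenvalues.

### 3.2 From spectral tails to non-analytic terms

The next lemma is a standard Abelian estimate. We allow complex values for use in §5.

**Lemma 1.** *Let $m$ be a positive measure on $\mathbb C$ with $\int\min(1,|u|^2)\,dm<\infty$. Suppose that $\arg u\to\vartheta\in(-\pi,\pi)$ as $|u|\to\infty$ on its support, and that*
$$
T(\gamma)\equiv m(|u|>\gamma)\sim B\left[\frac\kappa\gamma\Big(\frac{\log\gamma}a\Big)^{2\Delta-1}\right]^p .
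$$
*Then $\int\varphi(\lambda u)\,dm=\text{regular}+\big(Be^{ip\vartheta}+o(1)\big)\mathcal N(\lambda)$. The same holds for $\tilde\varphi$, with an extra factor $p-1$ in the last term.*

*Derivation.* Let $k$ be the largest integer below $p$. Subtract from $\varphi$ its Taylor polynomial of degree $k$, whose integral is finite. The remainder $\varphi_k$ satisfies
$$
\varphi_k'(y)=(-1)^{k+1}\frac{y^k}{1+y},\qquad |\varphi_k(y)|\le C\min(|y|^k,|y|^{k+1})
$$
away from the negative real axis.

Suppose first that $p$ is not an integer. Bounded $u$ contribute $O(\lambda^{k+1})$. For large $u$, replacing $\arg u$ by $\vartheta$ costs an arbitrarily small multiple of $T(1/\lambda)$. An integration by parts leaves
$$
\int_0^\infty dy\,e^{i\vartheta}\varphi_k'(e^{i\vartheta}y)\,T(y/\lambda).
$$
The ratio $T(y/\lambda)/T(1/\lambda)$ tends to $y^{-p}$. It is bounded by $C\max(y^{-p-\delta},y^{-p+\delta})$ for any $\delta>0$, once $y/\lambda$ is large. Dominated convergence and a rotation of the contour give
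$$
T(1/\lambda)\,e^{ip\vartheta}(-1)^{k+1}\int_0^\infty\frac{y^{k-p}\,dy}{1+y}=-\frac{\pi\,e^{ip\vartheta}}{\sin\pi p}\,T(1/\lambda).
$$

If $p$ is an integer, then $\varphi_k=(-y)^p/p+O(y^{p+1})$ at small $y$, and $\varphi_k=O(y^{p-1})$ at large $y$. The remainder is therefore
$$
\frac{(-\lambda)^p}{p}\int_{|u|<1/\lambda}u^p\,dm+O(\lambda^pL^\nu).
$$
The large-$u$ part of this integral behaves as $pBe^{ip\vartheta}\kappa^pa^{-\nu}\int^L\ell^\nu d\ell$. This gives the other two cases of (1.1). When $\nu<-1$ the integral converges, its limit belongs to the regular part, and its tail gives $\mathcal N$.

For $\tilde\varphi$, the remainder is $y\varphi_k'-\varphi_k$ and obeys the same bounds. Both the integral above and the Taylor coefficient of degree $p$ are multiplied by $p-1$. ∎

Replacing $\lambda$ by $\mu=\lambda+O(\lambda^2)$, or adding the analytic terms of (3.4), changes only the regular part and the error. Theorem 1 therefore follows once we prove
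$$
\boxed{\;n(\gamma;W)\sim Q\left[\frac\kappa\gamma\Big(\frac{\log\gamma}{a}\Big)^{2\Delta-1}\right]^p\quad\text{as }\gamma\to\infty.\;}\tag{3.5}
$$
This also shows that the $k$-th naive coefficient is finite for $a<2\pi/k$ and infinite for $a>2\pi/k$, in every CFT.

## 4 The spectral tail from the OPE

By (2.4), $W=\mathcal T\mathcal T^\dagger$, where
$$
\mathcal T=g(E)^{1/2}\,\mathcal O\,X,\qquad g(E)=\frac{e^{(2\pi-a)E}}{1+e^{2\pi E}},\qquad \int g(E)\,dE=\frac1{2\sin(a/2)} .
$$
The function $g$ is concentrated near $E=0$, while large singular values of $X$ occur at large $E$. So $\mathcal O$ must transfer a large modular frequency, and we will show that $\mathcal O^\dagger g(E)\mathcal O$ is then dominated by the identity in the OPE.

We combine a uniform weak-norm bound with an asymptotic statement on a bounded window. This strategy is familiar from the work of Birman and Solomyak on singular values [17].

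### 4.1 A window of modular frequencies

Write $\langle R\rangle=1+|R|$.

**Lemma 2.** *Fix a compact interval $I$, and let $P=\mathbf 1_I(E-R)$. For every even $q$ and all real $R$,*
$$
\|P\mathcal O^\dagger g(E)\mathcal OP\|_{q,\infty}\le C_{q,I}\,e^{-2\pi R/q}\langle R\rangle^{2\Delta-1}.\tag{4.1}
$$
*Moreover, as $R\to+\infty$,*
$$
\|P\mathcal O^\dagger g(E)\mathcal OP-\kappa R^{2\Delta-1}P\|_{2,\infty}=o\big(e^{-\pi R}R^{2\Delta-1}\big).\tag{4.2}
$$

*Derivation.* **Step 1: a pair of operators in a wedge.** Let
$$
Y_q(\zeta)=e^{(\pi/q-\zeta/2)E}\,\mathcal O^\dagger e^{\zeta E}\mathcal O\,e^{(\pi/q-\zeta/2)E}\in L^q .
$$
This is a wedge of opening $2\pi/q$ with a centered pair at separation $\zeta$. Map the modular orbit to a straight line, so that the pair sits at $\pm\varrho$ with $\varrho=\tan(\zeta/4)$. The OPE about the midpoint reads
$$
Y_q(\zeta)=G(\zeta)\sum_j\varrho^{\Delta_j}\,Y_{q,j},\qquad \Delta_0=0,\quad Y_{q,0}=\rho^{1/q}.\tag{4.3}
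$$
Here $j$ labels the distinct scaling dimensions, including those of descendants.

The number $\|Y_{q,j}\|_q^q$ is a diagonal term in the simultaneous OPE of $q$ equally spaced pairs. By (A2), it is at most $Cr^{-q\Delta_j}$ for some $r>0$. Hence (4.3) converges absolutely in $L^q$ for complex $|\zeta|<2s_0$, for some $s_0>0$ depending on $q$.

For $q=2$ we can say more. The wedge is a round ball, and $L^2$ is the Hilbert space of radial quantization, so the $Y_{2,j}$ are orthogonal. The sum $\sum_j|\varrho|^{2\Delta_j}\|Y_{2,j}\|_2^2$ is the normalized four-point function at the points $\pm|\varrho|,\pm1/|\varrho|$. The crossed-channel OPE bounds it by $C(1-|\varrho|^2)^{-4\Delta}$. Using $1-|\varrho|^2=\cos(\operatorname{Re}\zeta/2)/|\cos(\zeta/4)|^2$, we find
$$
\|Y_2(\zeta)\|_2\le C\,|\cot(\zeta/4)|^{2\Delta}\qquad(|\operatorname{Re}\zeta|\le1).
$$
By Cauchy's estimate, $Y_2(is)$ and its derivative are bounded for real $s$ outside any neighborhood of $0$.

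**Step 2: a Fourier representation.** Choose $f\in C_c^\infty$ equal to $1$ on $I$, and write $f(x)e^{-\pi x/q}=\int du\,\hat f(u)e^{iux}$. Let $k(x)=\int ds\,\hat k(s)e^{isx}$ be a Schwartz function. Substituting the definition of $Y_q$ gives
$$
f(E-R)\,\mathcal O^\dagger k(E)\mathcal O\,f(E-R)=e^{-2\pi R/q}\int du\,du'\;e^{iu(E-R)}\,\mathcal B(u,u')\,e^{iu'(E-R)},\tag{4.4}
$$
where
$$
\mathcal B(u,u')=\int ds\;\hat k(s)\,\hat f(u-\tfrac s2)\,\hat f(u'-\tfrac s2)\,e^{isR}\,Y_q(0^++is).
$$
The boundary value is defined by replacing $k(E)$ with $k(E)e^{\eta E}$ and letting $\eta\to0^+$. This regulator preserves inequalities between functions of $E$.

The outer factors in (4.4) are unitary, and $\mathcal B\in L^q$. The weak norm of (4.4) is therefore at most $Ce^{-2\pi R/q}\int du\,du'\|\mathcal B\|_q$.

To estimate $\mathcal B$ near $s=0$, use (4.3). Each of the finitely many terms with $\Delta_j\le2\Delta+1$ is a smooth function times $(0^++is)^{\Delta_j-2\Delta}$. The Fourier transform of $(0^++is)^{-b}$ is $2\pi R_+^{b-1}/\Gamma(b)$, so such a term contributes
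$$
O\big(\langle R\rangle^{2\Delta-1-\Delta_j}\big).\tag{4.5}
$$
The remaining terms sum to a $C^1$ function, which contributes $O(\langle R\rangle^{-1})$. The constants involve finitely many derivatives of $\hat k$ and $\hat f$, and are integrable in $u,u'$.

**Step 3: the uniform bound.** Take a nonzero Schwartz function $h\ge0$ whose Fourier transform is supported in $|s|<s_0$, and set $k=g*h$. Since $g(x-y)\ge e^{-2\pi|y|}g(x)$, we have $g\le Ck$. It is thus enough to bound (4.4) for this $k$. Now $\hat k$ is supported where (4.3) converges, so (4.5) proves (4.1).

**Step 4: the asymptotics.** Take $q=2$ and $k=g$. By (2.1), the identity term of (4.3) contributes exactly $f(E-R)^2(\sigma*g)(E)$. On the window,
$$
(\sigma*g)(E)=\kappa R^{2\Delta-1}\big(1+o(1)\big),
$$
and $\|P\|_{2,\infty}=O(e^{-\pi R})$. All other terms near $s=0$ are $o(R^{2\Delta-1})$ by (4.5), because $\Delta_j>0$. The region away from $s=0$ gives $O(R^{-1})$, by Step 1 and one integration by parts. This proves (4.2). ∎

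### 4.2 Counting large eigenvalues

For large $R$, define
$$
J=\frac{g(E)^{1/2}\mathcal O}{(\kappa R^{2\Delta-1})^{1/2}},\qquad n_R(y;Y)=e^{2\pi R}\,n\big(ye^{aR/2};Y\big).
$$
By (2.4) and (2.6), $n_R(y;X)=Qy^{-2p}$ exactly. We will show that $n_R(y;JX)$ has the same limit.

Fix $\ell>0$. Let $P_-$, $P_0$ and $P_+$ project onto $E<R-\ell$, $|E-R|\le\ell$ and $E>R+\ell$, respectively.

**Large $E$.** Since $\operatorname{Tr}P_+=e^{-2\pi(R+\ell)}$, both $n_R(y;JP_+X)$ and $n_R(y;P_+X)$ are at most $e^{-2\pi\ell}$.

**Small $E$.** With $v$ as in (2.5), choose an even $q$ such that $c_0=2\pi v-\pi/q>0$. Split $P_-$ into unit windows at positions $j$, and apply (4.1) to each. For $R\ge2\ell$,
$$
\|J\rho^vP_-\|_{2q,\infty}\le C\sum_{j\le R-\ell}e^{c_0j}\Big(\frac{\langle j\rangle}{R}\Big)^{\Delta-\frac12}\le C'e^{c_0(R-\ell)},
$$
where $C'$ is independent of $\ell$. The same bound holds with $J$ omitted, by (2.6).

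Multiplying by $X'$ and using Hölder's inequality, we bound $\|JP_-X\|_{r,\infty}$ and $\|P_-X\|_{r,\infty}$ by $Ce^{c_0(R-\ell)}$, where $1/r=1/2p-c_0/2\pi$. Since $r(a/2-c_0)=2\pi$, the dependence on $R$ cancels:
$$
n_R(y;JP_-X),\ \ n_R(y;P_-X)\ \le\ C\big(e^{-c_0\ell}/y\big)^r .
$$

**The central window.** Let $D=P_0J^\dagger JP_0-P_0$, so that
$$
|JP_0X|^2-|P_0X|^2=X^\dagger DX .
$$
By (4.2), $e^{2\pi R}n(\delta;D)\to0$ for every $\delta>0$. By (2.7), for any $M>0$,
$$
e^{2\pi R}\,n\big(\delta M^2e^{aR};X^\dagger DX\big)\le e^{2\pi R}n(\delta;D)+2QM^{-2p}.
$$
Choose $M$ large and then $\delta$ small. This shows that
$$
e^{2\pi R}\,n\big(ye^{aR};X^\dagger DX\big)\to0\qquad\text{for every }y>0 .\tag{4.6}
$$

**Combining the three regions.** We now pass from $JX$ to $JP_0X$, then to $P_0X$, then to $X$, using (2.7) at each step. For every small $\delta>0$,
$$
Q(1+\delta)^{-2p}-\varepsilon_\ell\le\liminf_{R\to\infty}n_R(1;JX)\le\limsup_{R\to\infty}n_R(1;JX)\le Q(1-\delta)^{-2p}+\varepsilon_\ell ,
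$$
where $\varepsilon_\ell\to0$ as $\ell\to\infty$ at fixed $\delta$. Hence $n_R(1;JX)\to Q$. In terms of $W$, this says
$$
n(\gamma;W)\sim Qe^{-2\pi R}\qquad\text{for}\qquad \gamma=\kappa R^{2\Delta-1}e^{aR}.\tag{4.7}
$$
Since $R\sim(\log\gamma)/a$, this is (3.5). **The proof of Theorem 1 is complete.** ∎

### 4.3 Example: the vacuum mixed with a primary

Put the CFT on a sphere, and let $A$ be a cap of half-angle $\pi x$. In two dimensions, $x$ is the fraction of the circle covered by $A$. A primary energy eigenstate corresponds to $n=1$ and $a=2\pi x$. For the mixture $\rho_\epsilon=(1-\epsilon)\rho+\epsilon\rho_{\mathcal O}$ of normalized states, we have $\lambda=\epsilon/G(a)$.

For $1/2<x<1$ there is no regular part, and Theorem 1 gives
$$
\boxed{\;S(\rho\|\rho_\epsilon)\sim\frac{1-x}{x}\,\frac{\pi}{|\sin(\pi/x)|}\left[\frac{\epsilon}{\Gamma(2\Delta)}\Big(\frac{\sin\pi x}{\pi x}\log\frac1\epsilon\Big)^{2\Delta-1}\right]^{1/x}.\;}\tag{4.8}
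$$
This proves the exponent conjectured in [8]. The logarithm is absent only for $\Delta=1/2$, the dimension of a free fermion. For $x\le1/2$, equation (2.3) gives the term that follows the convergent orders, and accounts for the thresholds $x=1/k$ found in [5].

## 5 Exponentiated sources at order $N^0$

We now return to the full path integral states of [1], with no single-trace source. Their effective single-trace source then vanishes, so the first change in the entropy occurs at order $N^0$. With the scaling of [1], a source with $n$ unit-normalized operators has strength $N^{2-n}$, and only double-trace sources survive at this order.

We work in the $N=\infty$ theory, where a Hermitian scalar $\mathcal O$ is a generalized free field. Its relative entropy for a ball is that of the dual free field in the AdS-Rindler wedge [18].

### 5.1 A determinant formula

Insert into the path integral
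$$
\exp\Big(\tfrac12\sum_{i,j}\Lambda_{ij}\,\mathcal O(x_i)\mathcal O(x_j)\Big).
$$
The $x_i$ are finitely many distinct points, and $\Lambda$ is real and symmetric. The source is invariant under the reflection $\theta\to2\pi-\theta$, which we write as $i\to\bar i$. Contractions at coincident points are omitted, and we assume that the source defines a state $\rho_\Lambda$.

Let $\mathsf G$ be the matrix of two-point functions, with $\mathsf G_{ii}=0$. Let $\sigma_{ij}(\omega)$ be the spectral function between the modular orbits of $x_i$ and $x_j$, defined as in (2.1). Set
$$
\mathsf M=(1-\Lambda\mathsf G)^{-1}\Lambda,\qquad
\mathsf F_{ij}(\Omega)=(1+e^{-2\pi\Omega})\int d\omega\,\frac{\sigma_{ij}(\omega)\,e^{(\theta_i-\theta_j)\omega}}{1+e^{2\pi(\omega-\Omega)}} .\tag{5.1}
$$

**Theorem 2.** *To all orders in the source,*
$$
\boxed{\;S(\rho_\Lambda\|\rho)=\int_0^\infty\frac{\pi\,d\Omega}{2\cosh^2\pi\Omega}\Big[\operatorname{tr}\mathsf M\mathsf F(\Omega)-\log\det\big(1+\mathsf M\mathsf F(\Omega)\big)\Big].\;}\tag{5.2}
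$$

The Gaussian ingredients below are standard. See [19] for the entropy formula and resolvent methods, and [20] for a different formula that applies to Hamiltonian perturbations.

*Derivation.* For $0<s<1$, consider the Hermitian form
$$
V_s(f)=s\langle\mathcal O(f)^\dagger\mathcal O(f)\rangle+(1-s)\langle\mathcal O(f)\mathcal O(f)^\dagger\rangle
$$
on complex test functions in the causal diamond.

First restrict to finitely many oscillators. If the normal modes have occupation numbers $n_j$, then $\det V_s=\prod_j(n_j+s)(n_j+1-s)$. Also,
$$
(n+1)\log(n+1)-n\log n=1+\int_0^1ds\,\log(n+s).
$$
So the entropy is $\frac12\int_0^1ds\log\det V_s$, up to a constant. The modular Hamiltonian is quadratic, so the change in modular energy is the linearization of this expression in $\delta V$. Hence
$$
S(\rho_\Lambda\|\rho)=\frac12\int_0^1ds\,\Big[\operatorname{tr}V_s^{-1}\delta V-\log\det(1+V_s^{-1}\delta V)\Big].\tag{5.3}
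$$

The integrand is the classical relative entropy of two complex Gaussian measures, so it increases as oscillators are added. The left side converges to the relative entropy of the full algebra by Araki's martingale theorem [21]. By monotone convergence, we may take the limit inside the integral.

Wick's theorem gives
$$
\delta V(f)=\sum_{ij}\mathsf M_{ij}\,\overline{\eta_{\bar i}(f)}\,\eta_j(f),\qquad \eta_j(f)=\langle\mathcal O(x_j)\mathcal O(f)\rangle .
$$
The integrand of (5.3) therefore depends only on the Gram matrix of the $\eta_j$ with respect to $V_s^{-1}$, and this matrix converges as oscillators are added.

On one-particle states of modular frequency $\omega$, the KMS condition gives $V_s=s+(1-s)e^{-2\pi\omega}$. The limiting inner product of $\eta_{\bar i}$ and $\eta_j$ is thus
$$
\int d\omega\,\frac{\sigma_{ij}(\omega)\,e^{-(2\pi-\theta_i+\theta_j)\omega}}{s+(1-s)e^{-2\pi\omega}} .
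$$
With $s/(1-s)=e^{-2\pi\Omega}$, this is $\mathsf F_{ij}(\Omega)$. Finally, $\mathsf F(-\Omega)=\mathsf F(\Omega)^T$, so the integrand is even in $\Omega$, and (5.2) follows. ∎

### 5.2 Non-analytic terms

Take $2r$ distinct points on one modular orbit, joined in pairs of width $a$. The exponent of the source is
$$
\lambda\sum_{A=1}^r\mathcal O(\theta_A+a)\,\mathcal O(\theta_A).
$$
Define the $r\times r$ matrix
$$
Z_{AB}=\frac{\sin(a/2)}{\sin\frac12(\theta_A+a-\theta_B)} .
$$

**Theorem 3.** *If $Z$ has no eigenvalue in $(-\infty,0]$, then as $\lambda\to0^+$,*
$$
\boxed{\;S(\rho_\Lambda\|\rho)=\text{regular}+\big(\operatorname{tr}Z^p+o(1)\big)\,\mathcal N(\lambda).\;}\tag{5.4}
$$

*Derivation.* On one orbit, $\mathsf F_{ij}=F_{\theta_i-\theta_j}$, where $F_b$ is the integral in (5.1) with $\sigma_{ij}=\sigma$ and exponent $b\omega$. For $0<|b|<2\pi$, we claim that as $\Omega\to\infty$,
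$$
F_b(\Omega)-G(|b|)\sim\frac{e^{b\Omega}\,\Omega^{2\Delta-1}}{2\Gamma(2\Delta)\sin(b/2)},\qquad F_0(\Omega)=O(\Omega^{2\Delta}).\tag{5.5}
$$
For $b>0$, shift $\omega$ by $\Omega$ and use dominated convergence. For $b=-c<0$, use
$$
G(c)-F_{-c}=e^{-2\pi\Omega}\int d\omega\,\sigma(\omega)\,\frac{e^{(2\pi-c)\omega}-e^{-c\omega}}{1+e^{2\pi(\omega-\Omega)}}
$$
and argue in the same way. The bound on $F_0$ is immediate from the growth of $\sigma$.

Next, note that
$$
1+\mathsf M\mathsf F=(1-\Lambda\mathsf G)^{-1}\big(1+\Lambda(\mathsf F-\mathsf G)\big).
$$
Let $\lambda u_j(\Omega)$ be the eigenvalues of $\Lambda(\mathsf F-\mathsf G)$, and let $dm$ be the measure in (5.2). Each entry of $\mathsf F$ is integrable against $dm$ by (5.5). So, up to a function analytic at $\lambda=0$, the relative entropy is $\sum_j\int dm\,\varphi(\lambda u_j)$.

To find the $u_j$ at large $\Omega$, conjugate by $\operatorname{diag}(e^{\theta_i\Omega})$. This removes the exponentials in (5.5) and turns $\mathsf F-\mathsf G$ into a polynomially bounded matrix $\mathsf D$. Order the points as $(\theta_A)$ followed by $(\theta_A+a)$. The $u_j$ are then the eigenvalues of
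$$
\begin{pmatrix}0&e^{a\Omega}\\ e^{-a\Omega}&0\end{pmatrix}\begin{pmatrix}\mathsf D_{11}&\mathsf D_{12}\\ \mathsf D_{21}&\mathsf D_{22}\end{pmatrix},\qquad\text{which is similar to}\qquad
\begin{pmatrix}e^{a\Omega}\mathsf D_{21}&\mathsf D_{22}\\ \mathsf D_{11}&e^{-a\Omega}\mathsf D_{12}\end{pmatrix}.
$$
By (5.5), $\mathsf D_{21}=\kappa\Omega^{2\Delta-1}(Z+o(1))$, and $Z$ is invertible. Hence $r$ of the eigenvalues are
$$
u_A=\kappa e^{a\Omega}\Omega^{2\Delta-1}\big(z_A+o(1)\big),
$$
where the $z_A$ are the eigenvalues of $Z$. The Schur complement shows that the other $r$ tend to zero.

Since $dm\sim2\pi e^{-2\pi\Omega}d\Omega$, Lemma 1 applies to each $u_A$, with $B=|z_A|^p$ and $\vartheta=\arg z_A$. The bounded eigenvalues contribute analytic terms. Summing over $A$ gives (5.4). ∎

### 5.3 Examples

**A source coupling the bra to the ket.** Take one pair at $\theta=\pi\pm a/2$. The bulk state is thermal in the single mode $\mathcal O(x_1)|0\rangle$, and it exists for $0\le\lambda<1/G(a)$. With $\mu=\lambda/(1-\lambda G(a))$, equation (5.2) becomes
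$$
S=\int_0^\infty\frac{\pi\,d\Omega}{2\cosh^2\pi\Omega}\Big\{\mu(F_a+F_{-a})-\log\big[(1+\mu F_a)(1+\mu F_{-a})-\mu^2F_0^2\big]\Big\}.\tag{5.6}
$$
This is finite for all such $\lambda$ and all $a<2\pi$. Here $Z=1$, so exponentiating the source leaves the leading non-analytic term of Theorem 1 unchanged.

For $\Delta=1/2$ the functions are elementary:
$$
F_b=\coth(\pi\Omega)\,\frac{e^{b\Omega}-1}{2\sin(b/2)},\qquad F_0=\Omega\coth\pi\Omega .
$$
Expand (5.6) to second order for $a<\pi$, and use $\int_0^\infty d\Omega\,\sinh^2(c\Omega)/\sinh^2(\pi\Omega)=(1-c\cot c)/2\pi$. This gives
$$
S\big|_{\lambda^2}=\frac1{12}+\frac{a/\sin a-1}{8\sin^2(a/2)},
$$
which agrees with the result of [1].

This coefficient has the pole $\pi/[8(\pi-a)]$. The non-analytic term $-\pi(\lambda/2)^p/\sin\pi p$ has the opposite pole. Their sum leaves $\frac14\lambda^2\log(1/\lambda)$ at $a=\pi$, as (1.1) requires.

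**A pure state.** Take one pair in the ket, at $\theta$ and $\theta+a<\pi$, together with its reflection. For small $\lambda$ this prepares a squeezed vector. Then
$$
\operatorname{tr}Z^p=2\operatorname{Re}\left(1+\frac{i\sin(a/2)}{\sqrt{\sin\theta\,\sin(\theta+a)}}\right)^{p}.
$$
This is generically nonzero, so the non-analyticity does not depend on the global state being mixed. The expression is invariant under $\theta\to\pi-\theta-a$, which exchanges $A$ with its complement, as purity requires.

## 6 Summary and discussion

Our findings are as follows.

*(i)* In any unitary CFT, a source of modular width $a$ added linearly gives a finite relative entropy whose Taylor expansion stops at order $2\pi/a$. The next term is (2.3). It comes from modular frequencies near $a^{-1}\log(1/\lambda)$, where only the identity in the OPE matters.

*(ii)* For a mixture of the vacuum and a primary, this term depends only on $\Delta$ and the size of the region. It is independent of the central charge and of all OPE coefficients.

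*(iii)* At large $N$, the order $N^0$ relative entropy of exponentiated double-trace states is given exactly by (5.2). The trace term is the bulk modular energy, and the determinant is the change in bulk entanglement entropy. All of the non-analyticity is in the determinant, which confirms the interpretation suggested in [1].

**Comments and future directions**

Theorem 1 rests on (A1) and (A2), which we have taken as part of the definition of a CFT. At finite $N$ it covers the states (2.2). We have treated exponentiated sources only at $N=\infty$, and identifying that answer with the limit of the finite-$N$ relative entropy involves the usual interchange of limits.

We have not considered backgrounds with order $N^2$ single-trace sources, whose modular flow is not geometric. Nor have we addressed the gravitational constraints of [1] beyond this order. Equation (4.5) suggests that the other operators in the OPE correct (2.3) by inverse powers of $\log(1/\lambda)$. Computing these corrections would show where the dynamics of a particular theory first enters the non-analytic term.
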